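\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Nt{N^{\mathrm{tree}}}
\def\Nu{N^{\mathrm{uni}}}
\def\nc{\operatorname{nc}}
\def\floor#1{\lfloor#1\rfloor}
\def\ceil#1{\lceil#1\rceil}


\begin{document}
\title{The most likely exchange shuffle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the exchange shuffle, each of $n$ positions in turn trades its card
with a random position. Goldstein and Moews found the most likely
outcomes for every $n$; for $n\ge18$ the only one is the identity. We give
a shorter, self-contained proof of their theorem. An inequality for
noncrossing partitions replaces their analysis of unicyclic graphs, and a
small table that can be checked by hand replaces their search through
conjugacy classes.
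\end{abstract}
\maketitle

\section{Introduction}

Lay out $n$ cards in positions $1,\dots,n$. For $i=1,\dots,n$ in turn,
choose a position $a_i$ uniformly and independently, and exchange the cards
in positions $i$ and $a_i$. The bias of this \emph{exchange shuffle} was
investigated by Robbins and Bolker \cite{RB} and by Schmidt and Simion
\cite{SS}. Answering a question from \cite{RB}, Goldstein and Moews
\cite[Theorem 16]{GM} determined the most likely outcomes for every $n$.
For $4\le n\le17$ they are products of two decreasing cycles of lengths
as nearly equal as possible. From $n=18$ on, the identity is more likely
than anything else.

The proof in \cite{GM} has two laborious parts. The first finds the most
likely product of two cycles of given lengths. It rests on a bijection
that cuts a unicyclic graph into two interlaced sequences of trees, and it
ends with a formula whose derivation is left to the reader. The second
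evaluates the resulting bound on each of the $18459$ conjugacy classes
with $n\le28$; larger $n$ are covered by a separate estimate. We prove the
same theorem, including the cases of equality, without the bijection or the
search.

Section~\ref{graph} recalls the graph of a shuffle and derives three
recurrences by removing the first exchange. In Section~\ref{trees} we solve
one of them in terms of noncrossing partitions. The solution shows how to
remove a \emph{large} label as well as the smallest one. With both
operations available, Section~\ref{two} settles products of two cycles by
two short inductions and derives the exact formula. In Section~\ref{many}
a single estimate covers all permutations with between $3$ and $17$ cycles,
whatever the cycle lengths. The theorem follows in Section~\ref{main}.

Several ingredients are borrowed, although we prove all that we use.
Lemma~\ref{comp} is in \cite{SS}, and its tree case goes back to D\'enes
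\cite{De}. The Catalan bounds for a single cycle and the multiplicity of
the identity are due to Robbins and Bolker. From \cite{GM} we take
Lemma~\ref{match}, the device of removing the first exchange, the use of
sums over rotations, and the bound \eqref{crude}. The conclusions of
Lemma~\ref{formula} and Proposition~\ref{uni} together make up
\cite[Lemma 14]{GM}. Noncrossing partitions with labeled blocks appear in
Edelman \cite{Ed}, and Proposition~\ref{ncp}(1) is a relative of the
correspondences among noncrossing partitions, parking functions and
factorizations of a cycle in \cite{St,Bi}. What we add is the argument
through Proposition~\ref{ncp}(3) and Lemma~\ref{rot}, the derivation of the
formula, and the uniform estimate in Proposition~\ref{manycycles}.

\section{The components of a shuffle}\label{graph}

Let $\pi$ be a permutation of a set $S=\{s_1<\dots<s_n\}$ of positive
integers. A \emph{representation} of $\pi$ is a choice of $a_s\in S$ for
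each $s\in S$ such that
$$\pi=(s_n\ a_{s_n})\cdots(s_2\ a_{s_2})(s_1\ a_{s_1}).$$
The rightmost factor acts first, and $(s\ s)$ is the identity. The number
of representations is the \emph{multiplicity} $N(\pi)$. When
$S=\{1,\dots,n\}$, the shuffle produces $\pi$ with probability
$N(\pi)/n^n$. Fixed points count as cycles throughout.

We also need \emph{rooted} representations, in which the factors
$(r\ a_r)$ are omitted for certain points $r$, the \emph{roots}. The graph
of a representation has an edge joining $s$ to $a_s$ for each nonroot $s$.
Factors in different components commute, so each component carries a
permutation of its own vertices, and $\pi$ is the product of these.

\begin{lemma}\label{comp}
A component containing a root or a loop contains no other root or loop, and
carries a single cycle. Any other component carries exactly two cycles.
\end{lemma}
\begin{proof}
Multiplying by a transposition merges two cycles if its points lie in
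different cycles, and otherwise splits a cycle in two. By induction on the
number of factors, a product whose graph is a forest therefore has one
cycle on each tree.

A component with $k$ vertices needs at least $k-1$ nonloop edges. Each
vertex supplies one such edge unless it is a root or supplies a loop. So a
component with a root or loop has only one, and its nonloop edges form a
tree. Any other component is a tree together with one more edge. Rotating
the factors cyclically, which conjugates the product, we can make that edge
act first. The product is then a $k$-cycle times a transposition of two of
its points, and has two cycles.
\end{proof}

For a cycle $\gamma$, put $\Nt(\gamma)=N(\gamma)$. For disjoint cycles
$\gamma$ and $\delta$, let $\Nu(\gamma\delta)$ count the representations of
$\gamma\delta$ with connected graph. In both cases the underlying set is
the set of points in the cycles named.

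\begin{lemma}\label{match}
If $\pi$ has cycles $\pi_1,\dots,\pi_q$, then
$$N(\pi)=\sum_\chi\ \prod_{\chi(i)=i}\Nt(\pi_i)
\prod_{i<\chi(i)}\Nu(\pi_i\pi_{\chi(i)}),$$
where $\chi$ runs over the involutions of $\{1,\dots,q\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{comp}, the components of a representation group the cycles
into singletons and pairs. Once the grouping is fixed, the components can
be chosen independently.
\end{proof}

A \emph{word} is a possibly empty sequence of distinct positive integers.
Words are denoted by capital letters, $|W|$ is the length of $W$, and $(W)$
is the corresponding cycle. A sum over $W=XY$ runs over all $|W|+1$ ways of
cutting $W$ in two.

Let $R(W)$ count the rooted representations of the cycle $(Wr)$ whose only
root is $r$. This does not depend on the label $r$, and $R(\emptyset)=1$.
For words $A$ and $W$ with no common letter, put
$$\Phi(A,W)=\sum_{A'}R(A'W),$$
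where $A'$ runs over the $|A|$ cyclic rotations of $A$. In particular,
$\Phi(\emptyset,W)=0$.

\begin{lemma}\label{rec}
If $s$ is the smallest letter on the left-hand side and $A$ is nonempty,
then
\begin{align}
R(UsV)&=\sum_{U=XY}R(XV)\,R(Y),\label{recR}\\
\Nt((Ws))&=\sum_{W=XY}\Nt((X))\,R(Y),\label{recT}\\
\Nu((A)(Ws))&=\sum_{W=XY}\Nu((A)(X))\,R(Y)+\Phi(A,W).\label{recU}
\end{align}
For empty $X$ we read $\Nt((X))$ as $1$ and $\Nu((A)(X))$ as $0$.
\end{lemma}
\begin{proof}
Fix $a=a_s$. Deleting the first factor is a bijection from the
representations of $\pi$ with this value of $a_s$ to the representations of
$\pi\cdot(s\ a)$ in which $s$ has become a root. Let $(Ys)$ be the cycle of
$\pi\cdot(s\ a)$ through $s$. By Lemma~\ref{comp}, it must form a component
by itself and contain no other root. This component can then be chosen in
$R(Y)$ ways, independently of the representation of the other cycles. The
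new cycles are given by
\begin{align*}
(XYs)(s\ a)&=(X)(Ys)&&\text{if $a$ is the last letter of $X$,}\\
(A')(Ws)(s\ a)&=(A'Ws)&&\text{if $a$ is the last letter of $A'$.}
\end{align*}
The first rule with $X$ empty describes the choice $a=s$.

The first rule gives \eqref{recT} at once. For \eqref{recR}, apply it to
$(UsVr)=(VrUs)$. Since $Y$ cannot contain $r$, we have $U=XY$ for some $X$,
and the other cycle is $(XVr)$.

For \eqref{recU}, the choice $a=s$ gives a disconnected graph. If $a$ lies
in $W$, the first rule applies, and the original graph is connected exactly
when the representation of $(A)(X)$ is. If $a$ lies in $A$, the second rule
applies and the graph is always connected. These last choices contribute
$\Phi(A,W)$.
\end{proof}

\section{A result on tree multiplicity}\label{trees}

Write $b_k=\binom{2k}{k}$, and let $C_k=b_k/(k+1)$ be the Catalan numbers,
so that $C_k=\sum_{i<k}C_iC_{k-1-i}$ for $k\ge1$. A partition of the
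letters of a word is \emph{noncrossing} if there are no letters $a,b,c,d$,
occurring in that order, with $a,c$ in one block and $b,d$ in another. Call
it \emph{decreasing} if each block decreases when read from left to right.

\begin{proposition}\label{ncp}
\leavevmode
\begin{enumerate}
\item $R(W)$ is the number of decreasing noncrossing partitions of $W$.
\item $R(W)\le C_{|W|}$, with equality if and only if $W$ is decreasing.
\item If $\ell$ exceeds every letter of $U$, then
$$R(U\ell V)\le\sum_{V=XY}R(X)\,R(UY),$$
with equality if and only if $\ell$ also exceeds every letter of $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\nc(W)$ be the number of decreasing noncrossing partitions of $W$. We
first prove (3) with $\nc$ in place of $R$.

In such a partition of $U\ell V$, the letter $\ell$ comes first in its
block. Write $V=XY$, where the segment $\ell X$ ends at the last letter of
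that block. As there are no crossings, $\ell X$ is a union of blocks.
Deleting $\ell$ leaves decreasing noncrossing partitions of $X$ and of
$UY$. We recover the original by adding $\ell$ to the block of the last
letter of $X$, or making it a singleton if $X$ is empty. This proves the
inequality.

Applied to any noncrossing partitions of $X$ and $UY$, the recovery
procedure creates no crossing. If $\ell$ exceeds every letter of $V$, it
also keeps the blocks decreasing, so equality holds. If some letter of $V$
exceeds $\ell$, let $X$ end at that letter and take both partitions to
consist of singletons. The recovered partition is not decreasing, so the
inequality is strict.

Reversing both the word and the order of the integers preserves $\nc$, and
turns the case of equality into the recurrence \eqref{recR}. Hence $\nc=R$
by induction on length, which proves (1) and (3).

For decreasing $W$, every noncrossing partition is counted, and (3) with
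$U$ empty is the Catalan recurrence. So a word of length $k$ has $C_k$
noncrossing partitions in all, as found by Kreweras \cite{Kr}. If $W$ is
not decreasing, it has an increasing pair of letters, and the partition
with this pair as its only nonsingleton block is not counted. This proves
(2).
\end{proof}

\begin{corollary}\label{cyc}
An $n$-cycle $\gamma$ satisfies $\Nt(\gamma)\le C_n$, with equality if and
only if $\gamma=(B)$ for a decreasing word $B$.
\end{corollary}
\begin{proof}
Write $\gamma=(Ws)$ with $s$ smallest, and induct on $n$. The terms of
\eqref{recT} are at most $C_{|X|}C_{|Y|}$, and these bounds sum to $C_n$.
All are attained if $W$ is decreasing. Otherwise the term with $Y=W$ falls
short.
\end{proof}

\section{The most likely product of two cycles}\label{two}

Define numbers $f_{mj}$ and $G_{mp}$, with nonnegative indices, by
$f_{0j}=G_{m0}=0$ and
\begin{align}
f_{mj}&=\sum_{i=0}^{m-1}C_i\,f_{m-1-i,\,j}
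+\sum_{i=0}^{m-1}\sum_{k=0}^{j}C_{i+k}\,C_{m-1-i+j-k}
&&(m\ge1),\label{deff}\\
G_{mp}&=\sum_{i=0}^{p-1}C_i\,G_{m,\,p-1-i}+f_{m,\,p-1}
&&(p\ge1).\label{defG}
\end{align}
The next lemma is the main step of the proof.

\begin{lemma}\label{rot}
If $|A|=m\ge1$ and $|W|=j$, then $\Phi(A,W)\le f_{mj}$. Equality holds if
and only if $A'W$ is decreasing for some rotation $A'$ of $A$.
\end{lemma}
\begin{proof}
We induct on $m$. Rotate $A$ so that $A=\ell B$, where $\ell$ is its
largest letter. The rotations of $A$ are the words $U\ell V$ with $B=VU$.
Apply Proposition~\ref{ncp}(3) to $U\ell VW$, separating the cuts of $VW$
that come before the end of $V$ from the others:
$$R(U\ell VW)\le\sum_{\substack{V=XZ\\ Z\ne\emptyset}}R(X)R(UZW)
+\sum_{W=W'W''}R(VW')R(UW'').$$
Now sum over $B=VU$. If $X$ is fixed and $B=XY$, then $Y=ZU$, and $UZ$ runs
once through the rotations of $Y$. Thus
\begin{equation}\label{key}
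\Phi(A,W)\le\sum_{B=XY}R(X)\,\Phi(Y,W)
+\sum_{B=VU}\ \sum_{W=W'W''}R(VW')R(UW''),
\end{equation}
with equality exactly when $\ell$ exceeds every letter of $W$. By
Proposition~\ref{ncp}(2) and induction, the right-hand side is bounded term
by term by that of \eqref{deff}.

If $\ell BW$ is decreasing, then so are $X$, $YW$, $VW'$ and $UW''$, and
every bound is attained. Conversely, suppose $\Phi(A,W)=f_{mj}$. Then
$\ell$ exceeds every letter of $W$, and the term with $V=B$ and $W'=W$
gives $R(BW)=C_{m-1+j}$. Hence $\ell BW$ is decreasing.
\end{proof}

\begin{lemma}\label{formula}
For $n=m+p\ge1$,
\begin{equation}\label{closed}
2G_{mp}+C_n=\frac{4mp+n}{n(n+1)}\,b_mb_p.
\end{equation}
In particular, $G_{mp}=G_{pm}$.
\end{lemma}
\begin{proof}
Put $\alpha=\sqrt{1-4x}$ and $\beta=\sqrt{1-4y}$. Since
$\sum C_ix^{i+1}=(1-\alpha)/2$, we have
$$K=\sum_{i,k\ge0}C_{i+k}x^iy^k=\frac{\beta-\alpha}{2(x-y)}
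=\frac2{\alpha+\beta}.$$
For $F=\sum f_{mj}x^my^j$ and $G=\sum G_{mp}x^my^p$, the definitions
\eqref{deff} and \eqref{defG} read
$$F=\tfrac12(1-\alpha)F+xK^2,\qquad G=\tfrac12(1-\beta)G+yF.$$
Solving, we find $G=(1-\alpha)(1-\beta)/(\alpha+\beta)^2$, and so
$$2G+K=1+J,\qquad\text{where } J=\frac{4(x+y)}{(\alpha+\beta)^2}.$$

The operator $\theta=x\partial_x+y\partial_y$ multiplies terms of total
degree $n$ by $n$. We have $\theta\alpha=(\alpha-\alpha^{-1})/2$, and
likewise for $\beta$. Logarithmic differentiation gives
$\theta J=J/(\alpha\beta)$, and then
$$(\theta+1)\theta J=\frac J{\alpha\beta}
\Bigl(\frac1{\alpha\beta}+\frac1{2\alpha^2}+\frac1{2\beta^2}\Bigr)
=\frac{2(x+y)}{\alpha^3\beta^3}.$$
Since $\alpha^{-3}=\sum(2m+1)b_mx^m$ and $2x\alpha^{-3}=\sum mb_mx^m$, the
coefficient of $x^my^p$ on the right is
$\bigl(m(2p+1)+p(2m+1)\bigr)b_mb_p=(4mp+n)b_mb_p$.
\end{proof}

\begin{proposition}\label{uni}
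Disjoint cycles $\gamma$ and $\delta$ of lengths $m$ and $p$ satisfy
$\Nu(\gamma\delta)\le G_{mp}$. Equality holds if and only if we can write
$\gamma=(A)$ and $\delta=(B)$ with $AB$ or $BA$ decreasing.
\end{proposition}
\begin{proof}
We induct on $m+p$. As $G_{mp}=G_{pm}$, we may suppose that the smallest
point $s$ lies in $\delta$. Write $\gamma=(A)$ and $\delta=(Ws)$. By
induction, Proposition~\ref{ncp}(2) and Lemma~\ref{rot}, the right-hand
side of \eqref{recU} is bounded term by term by that of \eqref{defG}.
Equality forces $\Phi(A,W)=f_{m,p-1}$, so $A'Ws$ is decreasing for some
rotation $A'$. Conversely, if $A'Ws$ is decreasing, then so are $A'X$ and
$Y$ whenever $W=XY$, and every bound is attained.
\end{proof}

Put $H_{mp}=G_{mp}+C_mC_p$; in particular $H_{0n}=C_n$. Let $g_n$ and $D_n$
be the values of $G_{mp}$ and $H_{mp}$ at $m=\floor{n/2}$, $p=\ceil{n/2}$.
Following \cite{GM}, we use the name \emph{cycle left} for
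$(n\ \cdots\ 2\ 1)$, and \emph{double cycle left} for
$$(n\ \cdots\ m+1)(m\ \cdots\ 1),\qquad m\in\{\floor{n/2},\ceil{n/2}\}.$$

\begin{corollary}\label{twocycles}
Let $n\ge2$. Then $G_{mp}\le g_n$ whenever $m+p=n$. Among permutations of
$\{1,\dots,n\}$ with at most two cycles, the largest multiplicity is $D_n$.
It is attained by double cycle left, by cycle left when $n\le3$, and by no
other such permutation.
\end{corollary}
\begin{proof}
Let $0\le m<p$ with $m+p+1=n$. Substitute $b_k=(k+1)C_k$ and
$b_{k+1}=2(2k+1)C_k$ in \eqref{closed}, and use
$C_{k+1}=\bigl(4-\frac6{k+2}\bigr)C_k$. This gives
\begin{align*}
G_{m+1,p}-G_{m,p+1}&=(p-m)\,C_mC_p\,\frac{4mp+3n}{n(n+1)},\\
C_{m+1}C_p-C_mC_{p+1}&=-(p-m)\,C_mC_p\,\frac6{mp+2n+2}.
\end{align*}
The first difference is positive, which proves the claim about $g_n$. Also
$$\frac{4mp+3n}{n(n+1)}\ge\frac3{n+1}\ge\frac6{mp+2n+2},$$
with equalities if $m=0$ and strict inequalities otherwise. Adding the two
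differences, we obtain
$$C_n=H_{1,n-1}<H_{2,n-2}<\dots<H_{\floor{n/2},\ceil{n/2}}=D_n,$$
where the chain stops at $H_{1,n-1}$ if $n\le3$.

By Lemma~\ref{match}, Corollary~\ref{cyc} and Proposition~\ref{uni}, a
permutation with two cycles, of lengths $m$ and $p$, has multiplicity at
most $H_{mp}$. Equality holds exactly for
$(n\ \cdots\ k+1)(k\ \cdots\ 1)$ with $k\in\{m,p\}$. Corollary~\ref{cyc}
covers the case of one cycle.
\end{proof}

\section{Permutations with three or more cycles}\label{many}

Let $Q_n$ count the involutions of an $n$-element set. Considering the
image of the last point gives $Q_{n+1}=Q_n+nQ_{n-1}$. Set
$$t_n=\frac{4^{n-1}}{n+1},\qquad u_n=\frac{5\cdot4^{n-2}}{n+3},\qquad
w(e)=1+\frac{\min(e,14)}5.$$
At the central indices, \eqref{closed} simplifies to
\begin{equation}\label{central}
g_{2m}=\frac{b_m^2-C_{2m}}2,\qquad
g_{2m+1}=\frac{b_mb_{m+1}-C_m^2-C_{2m+1}}2.
\end{equation}
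Together with $D_n=g_n+C_{\floor{n/2}}C_{\ceil{n/2}}$, these formulas give
Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{r|rrr|rr}
$n$&$Q_n$&$\floor{t_n}$&$D_n$&$g_n$&$\floor{u_n}$\\ \hline
2&2&1&2&1&1\\
3&4&4&5&3&3\\
4&10&12&15&11&11\\
5&26&42&47&37&40\\
6&76&146&159&134&142\\
7&232&512&543&473&512\\
8&764&1820&1931&1735&1861\\
9&2620&6553&6879&6291&6826\\
10&9496&23831&25118&23354&25206\\
11&35696&87381&91693&86149&93622\\
12&140152&322638&340306&322882&349525\\
13&568504&1198372&1262050&1205422&1310720\\
14&2390480&4473924&4736133&4552092&4934475\\
15&10349536&16777216&17758947&17145477&18641351\\
16&46206736&63161283&67184515&65139615&70640909\\
17&211799312&238609294&253977515&247024855&268435456\\
18&997313824&904203641&966771894&943132850&1022611260
\end{tabular}
\medskip
\caption{The values used in Lemma~\ref{num}.}\label{tab}
\end{table}

\begin{lemma}\label{num}
\leavevmode
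\begin{enumerate}
\item For $3\le n\le17$, we have $Q_n\le t_n<D_n$.
\item For $n\ge18$, we have $Q_{n+1}>4Q_n$, $Q_n>4^n/72$ and $Q_n>D_n$.
\item For $e\ge0$, we have $C_{e+1}\le4^e/(e+1)\le4^e/w(e)$ and
$g_{e+2}\le4^e/w(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The table gives (1). It also gives $Q_{18}>D_{18}$ and
$Q_{18}>4t_{17}=4^{18}/72$. Finally, it shows that $g_n\le u_n$ for
$n\le18$, which implies the bound on $g_{e+2}$ for $e\le16$.

The ratios $r_n=Q_n/Q_{n-1}$ satisfy $r_{n+1}=1+n/r_n$ and $4<r_{18}<6$. If
$n\ge18$ and $4<r_n<n/3$, then $4<r_{n+1}<1+n/4<(n+1)/3$. This proves the
first two assertions of (2).

Now let $n\ge19$, $m=\floor{n/2}\ge9$ and $p=\ceil{n/2}\ge10$. The sequence
$b_k4^{-k}$ decreases, and $b_9b_{10}/2=4491418360<4^{19}/61$. So
\eqref{central} yields
$$g_n\le\frac{b_mb_p}2<\frac{4^n}{61},\qquad
D_n\le\Bigl(\frac12+\frac1{110}\Bigr)b_mb_p<\frac{4^n}{59}.$$
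Since $4^n/61<\frac5{19}4^{n-2}$, the bound on $g_{e+2}$ holds for
$e\ge17$. Since $Q_{19}=4809701440>4^{19}/59$ and $Q_n4^{-n}$ increases, we
have $Q_n>D_n$.

The bound on $C_{e+1}$ follows by induction from $C_1=1$ and
$$\frac{C_{e+2}}{C_{e+1}}=\frac{4e+6}{e+3}\le\frac{4(e+1)}{e+2}.\qedhere$$
\end{proof}

\begin{proposition}\label{manycycles}
Let $\pi$ be a permutation of $\{1,\dots,n\}$ with $q$ cycles. Then
\begin{equation}\label{crude}
N(\pi)\le Q_q\,4^{n-q}.
\end{equation}
If $3\le q\le17$ and $\nu=\min(n,17)$, then
\begin{equation}\label{fine}
N(\pi)\le\frac{4^{n-1}}{\nu+1}.
\end{equation}
\end{proposition}
\begin{proof}
Consider one of the $Q_q$ terms in Lemma~\ref{match}. An unpaired cycle of
length $e+1$ contributes a factor of at most $C_{e+1}$. A pair of cycles of
total length $e+2$ contributes at most $g_{e+2}$. Either way the factor is
at most $4^e/w(e)$, and the values of $e$ add up to $n-q$. As
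$w(e)w(e')\ge w(e+e')$, the term is at most $4^{n-q}/w(n-q)$. This proves
\eqref{crude}.

Suppose $3\le q\le17$. Then $0\le\nu-q\le\min(n-q,14)$, so each term is at
most $5\cdot4^{n-q}/(5+\nu-q)$. If $q\ge4$, Lemma~\ref{num}(1) gives
$Q_q\le4^{q-1}/(q+1)$, and hence
$$N(\pi)\le\frac{5\cdot4^{n-1}}{(q+1)(5+\nu-q)}
\le\frac{5\cdot4^{n-1}}{5(q+1)+5(\nu-q)}=\frac{4^{n-1}}{\nu+1}.$$
If $q=3$, there are four terms. For the one with no pair we use
$C_{e+1}\le4^e/(e+1)$ instead, which bounds it by
$4^{n-3}/(n-2)\le4^{n-3}/(\nu-2)$. Thus
$$\frac{N(\pi)}{4^{n-3}}\le\frac{15}{\nu+2}+\frac1{\nu-2}
=\frac{16}{\nu+1}-\frac{12(\nu-3)}{(\nu-2)(\nu+1)(\nu+2)}
\le\frac{16}{\nu+1}.\qedhere$$
\end{proof}

\section{The most likely permutation, for every $n$}\label{main}

\begin{theorem}[Goldstein and Moews]
The permutations of $\{1,\dots,n\}$ of largest multiplicity are exactly the
following:
\begin{enumerate}
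\item the identity, if $n=1$;
\item the identity and cycle left, if $n=2$;
\item cycle left and double cycle left, if $n=3$;
\item double cycle left, if $4\le n\le17$;
\item the identity, if $n\ge18$.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. Let $2\le n\le17$. By \eqref{fine} and
Lemma~\ref{num}(1), a permutation with three or more cycles has
multiplicity at most $t_n<D_n$. Corollary~\ref{twocycles} therefore gives
(2), (3) and (4); when $n=2$, double cycle left is the identity.

Let $n\ge18$. For the identity, every factor in Lemma~\ref{match} equals
$1$, so its multiplicity is $Q_n$. Any other permutation $\pi$ has $q<n$
cycles. Corollary~\ref{twocycles} and Proposition~\ref{manycycles} give
$$N(\pi)\le\begin{cases}
D_n&\text{if } q\le2,\\
4^n/72&\text{if } 3\le q\le17,\\
Q_q\,4^{n-q}&\text{if } 18\le q<n.
\end{cases}$$
By Lemma~\ref{num}(2), each of these is less than $Q_n$.
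\end{proof}

\section*{Table of notation}

\begin{center}
\begin{tabular}{ll}
$N(\pi)$&number of representations of $\pi$\\
$\Nt$, $\Nu$&connected representations of one cycle, of two cycles\\
$R(W)$&representations of $(Wr)$ with $r$ as the only root\\
$\Phi(A,W)$&sum of $R(A'W)$ over the rotations $A'$ of $A$\\
$b_k$, $C_k$, $Q_k$&central binomial, Catalan and involution numbers\\
$f_{mj}$, $G_{mp}$&largest values of $\Phi$ and $\Nu$ for given lengths\\
$H_{mp}$&$G_{mp}+C_mC_p$\\
$g_n$, $D_n$&$G_{mp}$ and $H_{mp}$ at $m=\floor{n/2}$, $p=\ceil{n/2}$
\end{tabular}
\end{center}

\end{document}
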